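\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\pd}{\partial}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\begin{document}

\title{Welschinger invariants modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

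\begin{abstract}
We prove that every degree $d$ Welschinger invariant of the projective plane is divisible by the largest power of $2$ dividing $(d-1)!$, whatever the number of conjugate pairs of point constraints. The same is shown for the number of complex rational curves. This establishes the congruence between real and complex counts predicted by Arroyo, Brugall\'e and L\'opez de Medrano, with an exponent that is optimal in every odd degree. In odd degree we also compute the invariants modulo the next power of $2$, and show they are non-zero for almost all numbers of conjugate pairs up to $d$. Thus, real rational curves exist through arbitrary generic configurations in which a positive proportion of the points are not real. The proofs view the open WDVV equations as the flatness of a connection, which is studied $2$-adically after extracting a square root of the Euler field.
\end{abstract}

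\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $N_d$ be the number of complex rational plane curves of degree $d$ through $3d-1$ generic points. Suppose the configuration consists of $k$ real points and $l$ pairs of conjugate points. Welschinger~\cite{W1} showed that a signed count $W_{d,l}$ of the real curves among the $N_d$ solutions is independent of the configuration. So, $|W_{d,l}|$ is a lower bound for the number of real solutions.

Arroyo, Brugall\'e and L\'opez de Medrano~\cite{ABL} computed these invariants in low degrees. On the basis of their tables, they predicted that $W_{d,l}\equiv N_d$ modulo $2^{f(d)}$ for some function $f$ tending to infinity. Kontsevich's recursion easily implies that $2^{\fl{(d-1)/2}}$ divides $N_d$. Thus, the problem is to show that the real invariants are divisible by a growing power of $2$, uniformly in $l$.

We prove the prediction with $f(d)$ the exponent of $2$ in $(d-1)!$, which is $d-O(\log d)$. See Theorem~\ref{thm:div}. For odd $d$, we compute $W_{d,l}$ modulo $2^{f(d)+1}$, and it follows that the exponent cannot be improved. See Theorem~\ref{thm:lead} and Corollary~\ref{cor:abl}. The same estimates bear on the existence of real solutions, because an integer of finite $2$-adic valuation is not zero. For odd $d$, we show that $W_{d,l}\neq 0$ for all but $O(d/\log d)$ of the values $l\le d$. See Theorem~\ref{thm:nonvan}.

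Our starting point is the idea of Solomon and Tukachinsky~\cite{ST} that the open WDVV equations express the flatness of an extension of the quantum connection. In that extension, the derivative of the superpotential along the boundary point constraint acts as a scalar. We use this derivative as a coordinate in place of the boundary constraint. The Welschinger invariants are then encoded in a single flat section of a connection built from quantum multiplication $U$ by the Euler field.

The exponents of this connection along $\det U=0$ include a half-integer, so its flat sections have large powers of $2$ in their denominators. We pass to the eigenvalues of $\sqrt U$ as coordinates. In these coordinates the connection form becomes divisible by $2$. All the large denominators are then carried by one scalar square root, which can be computed modulo $2$. Expanding that square root produces the factor $(d-1)!$.

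Among earlier results, Mikhalkin observed that $W_{d,0}\equiv N_d$ modulo $4$; see~\cite{Mik,ABL}. Welschinger~\cite{W2} used symplectic field theory to prove divisibility by a large power of $2$ when few of the points are real. Itenberg, Kharlamov and Shustin~\cite{IKS} proved $W_{d,l}>0$ for $l\le 3$ and $d\geq 3$. Positivity fails for general $l$~\cite{W2,ABL}. We are not aware of an earlier divisibility result that is uniform in $l$ with a growing exponent, or of an earlier non-vanishing result for the plane with $l$ comparable to $d$. The open WDVV equations for real surfaces were found by Solomon~\cite{Sol,HS} and proved by Chen~\cite{Chen}. We use Chen's theorem, since $\mathbb RP^2$ is not orientable and so lies outside the setting of~\cite{ST}. The connection of Section~\ref{sec:flat}, and the description of three-dimensional Frobenius manifolds by an Euler top in Section~\ref{sec:closed}, are due to Dubrovin~\cite{Dub}. The relation of open WDVV to periods and Landau--Ginzburg superpotentials appears in~\cite{Alm,AL}. We make no claim to that principle, and prove the case we need.

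\subsection{Background}
\subsubsection{Notation}
Let $v$ be the $2$-adic valuation with $v(2)=1$, and let $s(n)$ be the sum of the binary digits of $n$. We use the following facts without comment:
\[
v(n!)=n-s(n)=\fl{n/2}+v(\fl{n/2}!),\qquad s(m+n)\le s(m)+s(n),\qquad s(mn)\le s(m)s(n).
\]
Also, $s(3j)\ge 2$ for $j\ge1$. Write
\[
f(d):=v((d-1)!)=d-1-s(d-1).
\]

\subsubsection{Potentials}
Whenever $W_{d,l}$ appears, we assume $k:=3d-1-2l\ge0$. The sign of a real curve is $-1$ to the number of its isolated real nodes. Define the closed potential and the superpotential by
\[
\Gamma:=\sum_{d\ge1}N_d\,e^{dt_1}\frac{t_2^{3d-1}}{(3d-1)!},\qquad
\Omega:=\sum_{d\ge1,\;l\ge 0}W_{d,l}\,q^d\,\frac{x^k}{k!}\frac{t^l}{l!}.
\]
We identify $q=e^{t_1/2}$ and $t=-t_2/2$, and write $D=q\pd_q$. Numerical subscripts on $\Gamma$ denote derivatives in the variables $t_a$.

\subsubsection{Open WDVV equations}
We have $W_{1,0}=W_{1,1}=1$, and by~\cite{Chen},
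\begin{align}
\Omega_{xt}&=-\Gamma_{112}+\Gamma_{111}\,D\Omega_x+(D\Omega_x)^2-\Omega_{xx}\,D^2\Omega,\label{eq:o1}\\
\Omega_{tt}&=(\Gamma_{112}-\Omega_{xt})\,D^2\Omega+(\Gamma_{111}+D\Omega_x)\,D\Omega_t.\label{eq:o2}
\end{align}
Coefficient by coefficient, these are the first two recursions for $W_{d,l}$ displayed in~\cite[Section~3]{CZ}, in the sign convention above. They are our only input from real geometry.

\subsection{Results}
\subsubsection{Divisibility}
\begin{thm}\label{thm:div}
For all $d$ and $l$, both $W_{d,l}$ and $N_d$ are divisible by $2^{f(d)}$.
\end{thm}

The next result shows that odd and even degrees behave differently.

\begin{thm}\label{thm:lead}\leavevmode
\begin{enumerate}
\item\label{it:odd} If $d$ is odd, then
\[
W_{d,l}\equiv (d-1)!\binom{k}{d-1}\pmod{2^{f(d)+1}}.
\]
\item\label{it:even} If $d$ is even, then
\[
v(W_{d,l})\ge v\big(\tfrac{k-1}{2}!\big)+v(l!)-v(d)\ge \tfrac{3d}{2}-1-3\log_2\tfrac{3d}{2}.
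\]
\end{enumerate}
\end{thm}

For odd $d\ge3$, part~\ref{it:odd} gives $v(W_{d,d})=f(d)<v(W_{d,d+1})$. Thus, we obtain the following.

\begin{cor}\label{cor:abl}
We have $W_{d,l}\equiv N_d \pmod{2^{f(d)}}$ for all $d$ and $l$. For every odd $d\ge3$, the congruence fails modulo $2^{f(d)+1}$ for some $l$.
\end{cor}

\subsubsection{Non-vanishing}
Theorem~\ref{thm:lead} already shows that $W_{d,l}\ne0$ when $d$ and $\binom{k}{d-1}$ are odd. In the range $l\le d$, or equivalently $k\ge d-1$, more is true.

\begin{thm}\label{thm:nonvan}
Let $d\ge 3$ be odd.
\begin{enumerate}
\item\label{it:exact} Suppose $l\le d$, and for every $n\ge1$ the integer $d-l+n$ is not divisible by $2^{2+\cl{n/2}}$. Then
\[
v(W_{d,l})=v\big(k(k-1)\cdots(k-d+2)\big).
\]
\item\label{it:almost} The number of $l\in\{0,\ldots,d\}$ with $W_{d,l}=0$ is $O(d/\log d)$.
\end{enumerate}
\end{thm}

Since $2^{f(d)}\ge 2^{d-1}/d$, Theorems~\ref{thm:div} and~\ref{thm:nonvan} imply the following.

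\begin{cor}
Let $d\geq 3$ be odd. For all but $O(d/\log d)$ values of $l\le d$, every generic configuration of $3d-1-2l$ real points and $l$ conjugate pairs lies on at least $2^{d-1}/d$ real rational curves of degree $d$. The values $l\ge d-5$ in this range are never exceptions.
\end{cor}

We do not determine the optimal exponent in Corollary~\ref{cor:abl} for even $d$. Nor do we prove non-vanishing for even $d$ or for $l>d$. In both ranges vanishing does occur, as $W_{4,5}=W_{3,4}=0$.

\subsubsection{Sample values}
The values of $W_{d,l}$ in Table~\ref{tab} are taken from~\cite{IKS}. For $d=5$, their valuations are $3,3,4,4,3,3,6,6$. The corresponding values of $\binom k4$ are $1001$, $495$, $210$, $70$, $15$, $1$, $0$, $0$, in agreement with Theorem~\ref{thm:lead}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|cccccccc}
$d$&$f(d)$&$N_d$&$l=0$&1&2&3&4&5&6&7\\ \hline
3&1&12&8&6&4&2&0&&&\\
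4&1&620&240&144&80&40&16&0&&\\
5&3&87304&18264&9096&4272&1872&744&248&64&64
\end{tabular}
\caption{Values of $N_d$ and $W_{d,l}$}\label{tab}
\end{table}

\section{Background}

\subsection{Hurwitz series}
Let $\zeta$ be a primitive cube root of unity, let $\K=\Q_2(\zeta)$, and let $\cO=\Z_2[\zeta]$. The valuation $v$ takes integer values on $\K^\times$. All power series have coefficients in $\K$. Given real weights $\epsilon=(\epsilon_i)$ and a series $h=\sum_I h_I\,z^I/I!$ in variables $z_i$, put
\[
\|h\|_\epsilon:=\inf_I\big(v(h_I)-\epsilon\cdot I\big).
\]
We call $h$ a \textbf{Hurwitz series} if $\|h\|_0\ge0$. Hurwitz series form a ring that is closed under differentiation and integration. Abbreviate $h^{[n]}=h^n/n!$.

\begin{lm}\label{lm:norm}
Write $\|\cdot\|=\|\cdot\|_\epsilon$.
\begin{enumerate}
\item\label{it:n1} We have $\|h_1h_2\|\ge\|h_1\|+\|h_2\|$ and $\|\pd_ih\|\ge\|h\|+\epsilon_i$. If $h(0)=0$, then $\|h\|=\min_i(\|\pd_ih\|-\epsilon_i)$.
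\item\label{it:n2} If $h(0)=0$, then $\|h^{[n]}\|\ge n\|h\|$.
\item\label{it:n3} Suppose there is one variable $z$. Let $\tau$ be a series with $\tau(0)=0$, $\tau'(0)\in\cO^\times$ and $\|\tau'\|\ge0$. Then $\|h\|$ does not decrease when $h$ is re-expanded in the variable $\tau$.
\end{enumerate}
\end{lm}
\begin{proof}
Part~\ref{it:n1} follows from the Leibniz rule and the definition. Part~\ref{it:n2} follows by induction from $\pd_ih^{[n]}=h^{[n-1]}\pd_ih$. For part~\ref{it:n3}, the geometric series gives $\|1/\tau'\|\ge0$. So, $\|\pd_\tau^nh\|\ge\|h\|+n\epsilon$, and we evaluate at zero.
\end{proof}

\subsection{Quantum cohomology of the plane}\label{ssec:qh}
Let $\phi_0,\phi_1,\phi_2$ be the powers of the hyperplane class, with coordinates $t_0,t_1,t_2$ and pairing $\langle\phi_a,\phi_b\rangle=\delta_{a+b,2}$. The quantum product has unit $\phi_0$ and is given by
\[
\phi_1\star\phi_1=\phi_2+\Gamma_{111}\phi_1+\Gamma_{112}\phi_0,\quad
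\phi_1\star\phi_2=\Gamma_{112}\phi_1+\Gamma_{122}\phi_0,\quad
\phi_2\star\phi_2=\Gamma_{122}\phi_1+\Gamma_{222}\phi_0.
\]
Associativity is the equation $\Gamma_{222}=\Gamma_{112}^2-\Gamma_{111}\Gamma_{122}$ of~\cite{KM}. Let $E=t_0\pd_0+3\pd_1-t_2\pd_2$ be the Euler field. Define operators
\[
U:=(t_0\phi_0+3\phi_1-t_2\phi_2)\star,\qquad \Theta:=\sum_a dt_a\,\phi_a\star,\qquad \mu\phi_a:=(a-1)\phi_a.
\]
Then $U$ and $\Theta$ are self-adjoint, $\mu$ is skew, and we have the standard identities~\cite{Dub}
\begin{equation}\label{eq:frob}
d\Theta=0,\qquad\Theta\wedge\Theta=0,\qquad[\Theta,U]=0,\qquad dU=\Theta+[\Theta,\mu].
\end{equation}

We work on the formal neighborhood of the origin. At the origin, $\phi_1\star$ is the cyclic shift $S:\phi_0\mapsto\phi_1\mapsto\phi_2\mapsto\phi_0$, and $U=3S$. So, $U$ is invertible, and
\[
U=\sum_{i=0}^2u_i\pi_i,\qquad u_i(0)=3\zeta^i,
\]
where the $\pi_i$ are self-adjoint projectors of rank one. Since $\mu$ is skew, $\pi_i\mu\pi_i=0$. Taking blocks in~\eqref{eq:frob}, we obtain
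\begin{equation}\label{eq:blocks}
\Theta=\sum_idu_i\,\pi_i,\qquad \pi_i\,dU\,\pi_j=(du_i-du_j)\,\pi_i\mu\pi_j\quad(i\ne j).
\end{equation}

Below, $\{i,j,p\}=\{0,1,2\}$. Write $\bar\pi_i=\pi_i(0)=\frac13\sum_{m=0}^2\zeta^{-im}S^m$ and $\mu_p=\bar\pi_i\mu\bar\pi_j+\bar\pi_j\mu\bar\pi_i$. Then $\mu=\sum_p\mu_p$. Put
\[
\se:=\sum_p\zeta^p\mu_p=-(S\mu+\mu S),\qquad \sff:=\sum_p\zeta^{2p}\mu_p=-(S^2\mu+\mu S^2).
\]
Explicitly, $\se$ sends $\phi_0,\phi_1,\phi_2$ to $\phi_1,-\phi_2,0$, and $\sff$ sends them to $0,\phi_0,-\phi_1$. So,
\begin{equation}\label{eq:sl2}
[\mu,\se]=\se,\qquad[\mu,\sff]=-\sff,\qquad[\se,\sff]=\mu.
\end{equation}
In particular, the $\mu_p$ form a basis of the skew operators.

\section{The closed potential}\label{sec:closed}
In this section, we restrict to $t_1=0$.

\subsection{The Euler top}
Let $g$ be the unique orthogonal matrix of power series with $g(0)=1$ and $\pi_i=g\bar\pi_ig^{-1}$. Define series $a,A,z$ by
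\begin{equation}\label{eq:u}
u_i=3(a+A\zeta^i+Az\zeta^{2i}).
\end{equation}
Equivalently, $g^{-1}Ug=3(a+AK)$ with $K=S+zS^2$. The series $g,A,z$ and $a-t_0/3$ depend only on $t_2$. At the origin, $A=1$, $z=0$ and $\Theta=dt_0+S^2dt_2$. So, $z=t_2/3+O(t_2^2)$. We use $z$ as a coordinate, and denote $d/dz$ by a prime.

Write $V:=g^{-1}\mu g=\sum_po_p\mu_p$, and define $Y,\alpha,\beta,\gamma$ by
\[
Y:=\sum_p\frac{\zeta^po_p}{1-z\zeta^p}\,\mu_p=\alpha\se+\beta\sff+\gamma\mu.
\]
The linear map $\mu_p\mapsto\zeta^{-p}\mu_p$ sends $\se,\sff,\mu$ to $\mu,\se,\sff$. Therefore,
\begin{equation}\label{eq:V}
V=\alpha\mu+\beta\se+\gamma\sff-zY.
\end{equation}
At $z=0$, we have $(\alpha,\beta,\gamma)=(1,0,0)$.

\begin{lm}\label{lm:top}
The matrix $\hat g:=A^\mu g$ satisfies $\hat g'=\hat gY$. Moreover,
\begin{align*}
(1-z^3)\beta'&=F_0+zF_2+z^2F_1, & F_0&:=\alpha(1+\alpha)-\beta\gamma,\\
(1-z^3)\gamma'&=F_1+zF_0+z^2F_2, & F_1&:=\beta(1-\alpha)+\gamma^2,\\
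(1-z^3)\alpha'&=F_2+zF_1+z^2F_0, & F_2&:=\gamma(1-\alpha)+\beta^2.
\end{align*}
\end{lm}
\begin{proof}
The form $X=g^{-1}dg$ is skew, so $\bar\pi_iX\bar\pi_i=0$. For $i\ne j$, the $(i,j)$ block of $g^{-1}dU\,g$ is $(u_j-u_i)\bar\pi_iX\bar\pi_j$. By~\eqref{eq:blocks},
\[
\bar\pi_iX\bar\pi_j=-d\log(u_i-u_j)\,\bar\pi_iV\bar\pi_j.
\]
Since $u_i-u_j=3A(\zeta^i-\zeta^j)(1-z\zeta^p)$, this reads $X=Y\,dz-V\,d\log A$. The first claim follows. Now $V=\hat g^{-1}\mu\hat g$, so $V'=[V,Y]$. Substituting~\eqref{eq:V} and using~\eqref{eq:sl2}, the components along $\se,\sff,\mu$ are
\[
\beta'-z\alpha'=F_0,\qquad\gamma'-z\beta'=F_1,\qquad\alpha'-z\gamma'=F_2.
\]
Solving for the derivatives gives the result.
\end{proof}

Let $n_b:=\hat g^{-1}\phi_b=\sum_an_{ab}\phi_a$, and let $\tau:=At_2$.

\begin{lm}\label{lm:formulas}
We have
\begin{gather*}
(\log A)'=-(n_{00}n_{01}+n_{10}n_{21}+n_{20}n_{11}),\qquad \tau'=3(n_{00}^2+2n_{10}n_{20}),\\
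A^{-3}\Gamma_{22}=n_{22}^2+2n_{02}n_{12}+z(n_{02}^2+2n_{12}n_{22}).
\end{gather*}
\end{lm}
\begin{proof}
Note that $g^{-1}\phi_b=A^{b-1}n_b$. The identities $\langle U\phi_0,\phi_1\rangle=3$, $\langle U\phi_0,\phi_0\rangle=-t_2$ and $\langle U\phi_2,\phi_2\rangle=3\Gamma_{22}$ become
\[
\langle Kn_0,n_1\rangle=1,\qquad 3\langle Kn_0,n_0\rangle=-At_2,\qquad \Gamma_{22}=A^3\langle Kn_2,n_2\rangle.
\]
By~\eqref{eq:blocks}, we have $g^{-1}\Theta g=3(da+K\,dA+AS^2dz)$. So, the identities $\langle\Theta\phi_0,\phi_1\rangle=0$ and $\langle\Theta\phi_0,\phi_0\rangle=dt_2$ become
\[
(\log A)'=-\langle S^2n_0,n_1\rangle,\qquad(At_2)'=3\langle S^2n_0,n_0\rangle.
\]
It remains to write out the pairings in components.
\end{proof}

\subsection{Estimates}
In this section, $\|\cdot\|$ refers to the variable $z$ with weight $1/3$. Thus, $\|z\|=-\frac13$, $\|z^2\|=\frac13$, $\|z^3\|=0$ and $\|(1-z^3)^{-1}\|=0$.

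\begin{lm}\label{lm:est}
The series $\log A$, $\tau'$ and $A^{-3}\Gamma_{22}$ involve only powers of $z^3$, and
\[
\|\log A\|\ge-1,\qquad\|\tau'\|\ge0,\qquad\|A^{-3}\Gamma_{22}\|\ge0.
\]
\end{lm}
\begin{proof}
We first prove that
\begin{equation}\label{eq:abc}
\|\alpha-1\|\ge1,\qquad\|\beta\|\ge\tfrac23,\qquad\|\gamma\|\ge\tfrac13,
\end{equation}
by induction on the order in $z$. Suppose~\eqref{eq:abc} holds up to a given order. Lemma~\ref{lm:norm}\ref{it:n2} gives $\|\gamma^2\|\ge\frac53$. So, up to the same order, $\|F_0\|\ge1$, $\|F_1\|\ge\frac53$ and $\|F_2\|\ge\frac43$. By Lemma~\ref{lm:top}, it follows that $\|\beta'\|\ge1$, $\|\gamma'\|\ge\frac23$ and $\|\alpha'\|\ge\frac43$. Integrating gives~\eqref{eq:abc} to the next order. The same induction shows that the exponents occurring in $\alpha,\beta,\gamma$ are congruent to $0,1,2$ modulo $3$, respectively.

By~\eqref{eq:abc}, the entry of $Y$ in row $a$ and column $c$ satisfies $\|Y_{ac}\|\ge(c-a+1)/3$. Since $n_b'=-Yn_b$, another induction gives $\|n_{ab}\|\ge(b-a)/3$, and shows that only exponents congruent to $a-b$ occur in $n_{ab}$. The claims now follow from Lemma~\ref{lm:formulas}.
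\end{proof}

\begin{prop}\label{prop:closed}\leavevmode
\begin{enumerate}
\item\label{it:N} We have $v(N_d)\ge f(d)$.
\item\label{it:int} The series $A^{\pm1}$ and the entries of the $\pi_i$ are Hurwitz series in $z$. Modulo $4\cO[[z/2]]$, we have $A\equiv1$ and $t_2\equiv3z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cN$ be the set of series $\sum_jc_jZ^j$ with $v(c_j)\ge s(3j)/2$. It is a ring by the subadditivity of $s$. It contains the exponential of each of its elements without constant term, because for $j\ge1$,
\[
v(c_j^r/r!)\ge r\,s(3j)/2-r+s(r)\ge s(r)s(3j)/2\ge s(3jr)/2.
\]
It is also preserved by substitutions $Z\mapsto Zh(Z)$ with $h\in\cN$.

Take $Z=\tau^3/4$. By Lemma~\ref{lm:norm}\ref{it:n3}, the bounds of Lemma~\ref{lm:est} hold in the variable $\tau$. If a series in $\tau^3$ has $\|\cdot\|\ge-1$, then for $j\ge1$ its coefficient of $Z^j$ has valuation at least
\[
(j-1)+2j-v((3j)!)=s(3j)-1\ge s(3j)/2.
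\]
Hence $\log A$ and $A^{-3}\Gamma_{22}$ lie in $\cN$, and so do $A$ and $\Gamma_{22}$. Put $\tilde Z=t_2^3/4$, so that $Z=\tilde ZA(Z)^3$. Solving this equation by iteration gives $Z=\tilde Zh(\tilde Z)$ with $h\in\cN$. Therefore, $\Gamma_{22}$ lies in $\cN$ also as a series in $\tilde Z$. With $j=d-1$, its coefficient of $\tilde Z^j$ is $4^jN_d/(3j)!$. Thus,
\[
v(N_d)\ge j-s(3j)/2\ge j-s(j)=f(d).
\]

The differential equations of Lemmas~\ref{lm:top} and~\ref{lm:formulas} have integral coefficients. So, $\alpha,\beta,\gamma$, the entries of $\hat g^{\pm1}$, and $A^{\pm1}$ are Hurwitz series. The same follows for $\pi_i$. Next, $z^{[n]}\in2^{s(n)}\cO[z/2]$. Only exponents $3j$ occur in $A$, so $A\equiv1$ modulo $4\cO[[z/2]]$. By Lemma~\ref{lm:est}, we have $\tau=3z+\sum_{j\ge1}\tau_jz^{[3j+1]}$ with $v(\tau_j)\ge j$. So, $\tau\equiv3z$, and the same holds for $t_2=\tau/A$.
\end{proof}

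\section{The superpotential as a flat section}\label{sec:flat}
Put $\omega=\Theta U^{-1}$. By~\eqref{eq:frob}, we have $\omega\wedge\omega=0$ and
\[
d\omega=\omega\wedge dU\,U^{-1}=-\omega\wedge\mu\omega.
\]
This is the integrability condition for the equation
\begin{equation}\label{eq:w}
dw=(\tfrac12-\mu)\,\omega\,w.
\end{equation}
Let $w=\sum_aw_a\phi_a$ be the formal solution with $w(0)=3\phi_0$.

\begin{prop}\label{prop:flat}
The functions $x:=-w_2$ and $t=-t_2/2$ are coordinates on the locus $t_1=0$. In these coordinates, $-w_1=D\Omega|_{q=1}$.
\end{prop}
\begin{proof}
Let $\Pi=(2-4\mu)^{-1}w$. Equation~\eqref{eq:w} gives
\[
\pd_0\Pi=\tfrac14U^{-1}w,\qquad\pd_a\Pi=\phi_a\star\pd_0\Pi,\qquad E\Pi=(\tfrac12-\mu)\Pi.
\]
By the second equation, there is a function $\Psi$ with $\pd_a\Psi=\langle\Pi,\phi_a\rangle$, and
\begin{equation}\label{eq:lin}
\pd_a\pd_b\Psi=\langle\pd_0\Pi,\phi_a\star\phi_b\rangle.
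\end{equation}
By the third, we can choose the additive constant so that $E\Psi=\Psi/2$.

Put $y=t_0/2$. Then $x=\Psi_y$ and $-w_1=-D\Psi$. At the origin, $x=0$, $\Psi_{yy}=1$ and $\Psi_t=-1$. So, $x,t,t_1$ are coordinates. In these coordinates, define $\tilde\Omega:=xy-\Psi$. Then
\[
\tilde\Omega_x=y,\qquad\tilde\Omega_t=-\Psi_t,\qquad D\tilde\Omega=-D\Psi=-w_1.
\]
It remains to show that $\tilde\Omega=\Omega$.

The homogeneity of $\Psi$ becomes $3D\tilde\Omega=\tilde\Omega+x\tilde\Omega_x+2t\tilde\Omega_t$. So, $\tilde\Omega$ is a sum of monomials $q^dx^kt^l$ with $3d=k+2l+1$. To see that $d$ is an integer, restrict to $t_1=0$ and substitute $(t_0,t_2)\mapsto(\zeta t_0,\zeta^2t_2)$. This substitution sends $U$ to $\zeta\,\zeta^{-\mu}U\zeta^\mu$, and acts in the same way on $\Theta$. By uniqueness, it sends $w$ to $\zeta^{-1}\zeta^{-\mu}w$. Thus, it multiplies $x,t,D\tilde\Omega$ by $\zeta,\zeta^2,\zeta^2$, and only monomials with $k+2l\equiv2\pmod 3$ occur. The values at the origin show that the part of degree one is $q(x^2/2+t)$, as for $\Omega$.

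For $\delta,\delta'\in\{D,\pd_t\}$, the Legendre transform satisfies
\[
\Psi_{yy}=1/y_x,\qquad\delta\Psi_y=-\delta y/y_x,\qquad\delta\delta'\Psi=-\delta\delta'\tilde\Omega+\delta y\,\delta'y/y_x.
\]
Here, derivatives of $\Psi$ are taken at fixed $y$, and the others at fixed $x$. The cases $(a,b)=(1,1),(1,2),(2,2)$ of~\eqref{eq:lin} become
\begin{align*}
y_x\,D^2\tilde\Omega&=(Dy)^2-y_t+\Gamma_{111}Dy-\Gamma_{112},\\
y_x\,D\tilde\Omega_t&=y_t\,Dy-\Gamma_{112}Dy+\Gamma_{122},\\
y_x\,\tilde\Omega_{tt}&=y_t^2+\Gamma_{122}Dy-\Gamma_{222}.
\end{align*}
The first line is~\eqref{eq:o1}. Multiply~\eqref{eq:o2} by $y_x$ and substitute the three lines. The result is $\Gamma_{222}=\Gamma_{112}^2-\Gamma_{111}\Gamma_{122}$. So, $\tilde\Omega$ satisfies~\eqref{eq:o2} as well.

Finally, equations~\eqref{eq:o1} and~\eqref{eq:o2} determine a series of this form from its part of degree one~\cite[Section~3]{CZ}. Indeed, for $d\ge2$ and $l\ge1$, at least one of them expresses $W_{d,l}$ in terms of lower degrees. Both give an expression for $W_{d+1,2}$. In the difference of these expressions, $W_{d,0}$ has coefficient $\pm(d+1)$, and the other terms are already known.
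\end{proof}

\section{The square root of the Euler field}
From now on, we set $t_1=0$ and $q=1$.

\subsection{The connection in new coordinates}
Define series $\kappa,\xi,\eta$ with $\kappa(0)=1$ and $\xi(0)=\eta(0)=0$ by
\[
u_i=3r_i^2,\qquad r_i=\kappa(\zeta^{2i}+\xi\zeta^i+\eta).
\]
Comparing with~\eqref{eq:u}, we find
\begin{equation}\label{eq:zk}
z=\frac{\xi^2+2\eta}{1+2\xi\eta},\qquad\kappa^2=\frac{A}{1+2\xi\eta},\qquad a=\kappa^2(\eta^2+2\xi).
\end{equation}
So, $\xi,\eta$ are coordinates. Let $R=\sum_ir_i\pi_i$, so that $3R^2=U$. Put
\[
\psi:=\kappa^{2\mu}R^{-1}w,\qquad M_p:=\kappa^{2\mu}(\pi_i\mu\pi_j+\pi_j\mu\pi_i)\kappa^{-2\mu},\qquad \ell_p:=\zeta^{2p}+\zeta^p\xi-2\eta.
\]
Observe that $\psi(0)=3\phi_1$ and $r_i+r_j=-\kappa\ell_p$.

\begin{lm}\label{lm:psi}
We have $d\psi=-2\sum_pM_p\,\psi\,d\log\ell_p$.
\end{lm}
\begin{proof}
Write $\chi=R^{-1}w$. By~\eqref{eq:blocks}, we have $\omega=2\sum_jd\log r_j\,\pi_j$. So,
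\[
dw=(1-2\mu)\sum_jdr_j\,\pi_j\chi.
\]
Differentiating $3R^2=U$ and using~\eqref{eq:blocks}, we obtain
\[
dR=\sum_idr_i\,\pi_i+2\sum_{i\ne j}\frac{r_idr_i-r_jdr_j}{r_i+r_j}\,\pi_i\mu\pi_j.
\]
In $R\,d\chi=dw-dR\,\chi$, the diagonal blocks cancel. What remains is
\[
d\chi=-2\sum_{i\ne j}d\log(r_i+r_j)\,\pi_i\mu\pi_j\,\chi.
\]
The factor $\kappa$ in $r_i+r_j$ contributes $-2\mu\chi\,d\log\kappa$. This term is removed by passing to $\psi=\kappa^{2\mu}\chi$.
\end{proof}

\subsection{Integrality}
For a pair of coordinates $\xi,\eta$, define the ring
\[
\cB(\xi,\eta):=\Big\{\sum c_{ab}\,\xi^a\eta^b\;\Big|\;v(c_{ab})\ge-\fl{a/2}\Big\}.
\]
It is topologically generated over $\cO$ by $\xi$, $\xi^2/2$ and $\eta$. So, it is unchanged when $\eta$ is replaced by $\eta+\xi^2/2$. Abbreviate $\cB=\cB(\xi,\eta)$.

\begin{lm}\label{lm:wcong}
We have $w/\kappa\equiv\phi_0+\eta\phi_1+\xi\phi_2$ modulo $2\cB$.
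\end{lm}
\begin{proof}
Give $\xi$ weight $1/2$ and $\eta$ weight $1$. Let $\cH$ be the ring of series with $\|h\|\ge0$. It contains $2\eta$ and $\xi^2$. So, $\cC:=\cH+\xi\cH$ is a ring, and $\|h\|\ge-\frac12$ for $h\in\cC$. Both rings are closed under formal limits, as they are defined by conditions on individual coefficients.

The series $(1+2\xi\eta)^{\pm1}$ and $\ell_p^{\pm1}$ lie in $\cC$. By Lemma~\ref{lm:norm}\ref{it:n2}, we have $(\xi^2+2\eta)^{[n]}\in\cH$. So, by~\eqref{eq:zk}, every Hurwitz series in $z$ lies in $\cC$. By Proposition~\ref{prop:closed}\ref{it:int}, the entries of $M_p$ lie in $\cC$. Thus, Lemma~\ref{lm:psi} has the form
\[
\pd_\xi\psi=P_1\psi,\qquad\pd_\eta\psi=P_2\psi,
\]
where the entries of $P_1$ lie in $2\cC$ and those of $P_2$ lie in $4\cC$. In particular, $\|P_1\|\ge\frac12$ and $\|P_2\|\ge1$. Induction on the total degree, using Lemma~\ref{lm:norm}\ref{it:n1}, shows that the components of $\psi$ lie in $\cH$.

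The coefficient of $\xi^a\eta^b$ in an element of $\cH$ has valuation at least $s(a)+s(b)-a/2$. So, an element of $\cH$ without constant term lies in $2\cB$. Hence $\psi\equiv3\phi_1$ modulo $2\cB$. Also, $z\in2\cB$, so every Hurwitz series in $z$ is congruent to its constant term. Hence $\pi_i\equiv\bar\pi_i$ and $\kappa^2\equiv1$. We conclude that
\[
w/\kappa=(R/\kappa)\,\kappa^{-2\mu}\psi\equiv3(S^2+\xi S+\eta)\phi_1=3(\phi_0+\xi\phi_2+\eta\phi_1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:hat}
Put $\hat x=x/\kappa$ and $\hat\sigma=t+\hat x^2/2$. Then $\hat x,t$ are coordinates, $\cB=\cB(\hat x,t)$, and
\[
\kappa^2\in1+2\hat x\hat\sigma+4\cB,\qquad D\Omega/\kappa\in\hat\sigma+2\cB.
\]
\end{prop}
\begin{proof}
Proposition~\ref{prop:flat} and Lemma~\ref{lm:wcong} give $\hat x\equiv\xi$ and $D\Omega/\kappa\equiv\eta$ modulo $2\cB$. It follows that $\hat x^2/2\equiv\xi^2/2$. By Proposition~\ref{prop:closed}\ref{it:int} and~\eqref{eq:zk},
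\[
t\equiv z/2\equiv\eta+\xi^2/2\pmod{2\cB},\qquad\kappa^2\equiv1+2\xi\eta\pmod{4\cB}.
\]
Since $\xi^2\in2\cB$, we get $\hat\sigma\equiv\eta$ modulo $2\cB$. This proves the two congruences.

The ring $\cB$ consists of the elements of $\cO[\sqrt2][[\xi/\sqrt2,\eta]]$ whose coefficients in $\xi,\eta$ lie in $\K$. Modulo $\sqrt2$, the series $\hat x/\sqrt2$ and $\hat\sigma$ agree with $\xi/\sqrt2$ and $\eta$. They have no constant terms, so they are also coordinates for this power series ring. Thus, $\cB=\cB(\hat x,\hat\sigma)=\cB(\hat x,t)$.
\end{proof}

\subsection{The superpotential modulo two}
Put $\sigma:=t+x^2/2$. Let $\cA$ be the set of formal $\cO$-linear combinations of the monomials
\[
2^{-\fl{m/2}}\,x^m\sigma^n\,(x\sigma)^{[i]},\qquad m,n,i\ge0.
\]
It is a ring containing $\cB(x,\sigma)$. Since $v(i!)+\fl{(a-i)/2}\le\fl{a/2}+v(\fl{i/2}!)$, the coefficient $c$ of $x^a\sigma^b$ in an element of $\cA$ satisfies
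\begin{equation}\label{eq:coef}
v(c)\ge-\fl{a/2}-v\big(\fl{\min(a,b)/2}!\big).
\end{equation}

\begin{prop}\label{prop:main}
We have
\[
D\Omega\equiv x\sigma^2+\sum_{n\ge0}\sigma\,(x\sigma)^{[2n]}\pmod{2\cA}.
\]
\end{prop}
\begin{proof}
Let $J$ be the set of elements without constant term in the closed ideal of $\cA$ generated by $2$ and the $(x\sigma)^{[i]}$ with $i\ge1$. For $n\geq 1$, we have $2^n/n!\in2\cO$, and $((x\sigma)^{[i]})^{[n]}$ is an integer multiple of $(x\sigma)^{[in]}$. So, the binomial formula gives $h^{[n]}\in J$ for $h\in J$. It also shows that $h^{[n]}$ modulo $2\cA$ depends only on $h$ modulo $2\cA$. Moreover, $h^2=2h^{[2]}\in2\cA$.

Write $\kappa^2=1+2Z(\hat x,t)$, where $Z\in\hat x\hat\sigma+2\cB$ by Proposition~\ref{prop:hat}. Then
\begin{equation}\label{eq:fix}
\kappa=\sum_{n\ge0}\epsilon_n\,Z(x/\kappa,t)^{[n]},\qquad\epsilon_n=\prod_{m=0}^{n-1}(1-2m).
\end{equation}
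The $\epsilon_n$ are odd. As a series in $x,t$, the solution $\kappa$ of~\eqref{eq:fix} is obtained by iteration starting from $1$.

Suppose $\lambda\in1+J$. Then $\lambda^{-1}\in1+J$ and $\lambda^{-2}\in1+2\cA$. So, the substitution $\hat x=x/\lambda$ maps $\cB(\hat x,t)$ into $\cA$, and sends $\hat\sigma$ into $\sigma+2\cA$. Therefore,
\[
Z(x/\lambda,t)\in\lambda^{-1}x\sigma+2\cA.
\]
This element lies in $J$. Thus, the iteration stays in $1+J$, and $\kappa\in1+J$. Taking $\lambda=\kappa$, Proposition~\ref{prop:hat} gives $D\Omega\equiv\kappa\sigma$ modulo $2\cA$.

It remains to compute $\kappa$ modulo $2\cA$. Let $B=\sum_n(x\sigma)^{[2n]}$. Then $\sum_n(x\sigma)^{[2n+1]}\equiv x\sigma B$. Since $\kappa^2\equiv1$, equation~\eqref{eq:fix} reduces to $\kappa\equiv B+x\sigma B\kappa$. Using $(x\sigma)^2\equiv0$ and $B^2\equiv1$, we obtain $\kappa\equiv B+x\sigma$.
\end{proof}

\begin{rem}
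From Table~\ref{tab}, the part of $D\Omega$ of degree $3$ is
\[
\tfrac12x^2\sigma^3-\tfrac12x^4\sigma^2+\tfrac3{20}x^6\sigma-\tfrac1{84}x^8.
\]
The first term is $\sigma(x\sigma)^{[2]}$, and the others lie in $2\cA$.
\end{rem}

\section{Computation of valuations}

\subsection{Divisibility}
Fix $d\ge3$. Put $\varepsilon=\fl{(d-1)/2}$ and $m=d-l$, so that $k=d-1+2m$ and $\fl{k/2}=\varepsilon+m$.

\begin{lm}\label{lm:C}
There are rational numbers $C_j$ for $-\varepsilon\le j\le d$, independent of $l$, such that
\begin{equation}\label{eq:sum}
d\,W_{d,l}=\sum_{j\le m}\frac{k!}{2^m(m-j)!}\,C_j.
\end{equation}
Let $C_0'=C_0-d$ if $d$ is odd, and let $C'_j=C_j$ in all other cases. Then
\[
v(C_j')\ge\begin{cases}1-\varepsilon+\fl{(d-j)/2},&j\ge1,\\ 1-\varepsilon+v((d-j)!)-v((\varepsilon+j)!),&j\le0.\end{cases}
\]
\end{lm}
\begin{proof}
Write the part of $D\Omega$ of degree $d$ as $\sum_jc_j\,x^{d-1+2j}\sigma^{d-j}$, and put $C_j=2^j(d-j)!\,c_j$. The coefficient of $x^kt^l$ in $x^{d-1+2j}\sigma^{d-j}$ is $2^{j-m}\binom{d-j}{l}$. This gives~\eqref{eq:sum}.

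By Proposition~\ref{prop:main}, the part of degree $d$ lies in $2\cA$ if $d$ is even, and in $\sigma(x\sigma)^{[d-1]}+2\cA$ if $d$ is odd. The term $\sigma(x\sigma)^{[d-1]}$ contributes $d$ to $C_0$. Apply~\eqref{eq:coef} to the remainder, with $a=d-1+2j$ and $b=d-j$. We have $\fl{a/2}=\varepsilon+j$, and $\min(a,b)$ is $b$ for $j\ge1$ and $a$ for $j\le0$. The bounds follow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:div} and~\ref{thm:lead}\ref{it:odd}]
The assertion about $N_d$ is Proposition~\ref{prop:closed}\ref{it:N}. The remaining assertions are immediate for $d\le2$, so assume $d\ge3$. For $j\le m$,
\[
v\Big(\frac{k!}{2^m(m-j)!}\Big)=\varepsilon+v\Big(\frac{(\varepsilon+m)!}{(m-j)!}\Big)\ge\varepsilon+v((\varepsilon+j)!).
\]
Let $V_j$ be the valuation of the contribution of $C_j'$ to~\eqref{eq:sum}. For $j\le0$, Lemma~\ref{lm:C} gives $V_j\ge1+v((d-j)!)\ge1+v(d!)$. For $j\ge1$, it gives
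\[
V_j\ge1+\fl{(d-j)/2}+v((\varepsilon+j)!).
\]

Suppose $d=2\varepsilon+2$ and $j\geq 1$. Then $\fl{(d-j)/2}=\varepsilon-\fl{(j-1)/2}$ and $v((\varepsilon+j)!)\ge v((\varepsilon+1)!)+\fl{(j-1)/2}$. So, $V_j\ge v(d!)$. Therefore, $v(dW_{d,l})\ge v(d!)$, as required.

Suppose $d=2\varepsilon+1$ and $j\geq 1$. Then $\fl{(d-j)/2}=\varepsilon-\fl{j/2}$ and $v((\varepsilon+j)!)\ge v(\varepsilon!)+\fl{j/2}$. So, $V_j\ge1+v(d!)=1+f(d)$. The only other contribution to~\eqref{eq:sum} comes from $C_0-C_0'=d$. For $m\ge0$, it is
\[
\frac{d\,k!}{2^mm!}=d\,(2m-1)!!\,(d-1)!\binom k{d-1}.
\]
For $m<0$, it is absent, and $\binom k{d-1}=0$. Since $d$ and $(2m-1)!!$ are odd, both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lead}\ref{it:even}]
We change variables from $x=\kappa\hat x$ to $\hat x$, keeping $t$ fixed. By the residue form of Lagrange inversion, $dW_{d,l}/(k!\,l!)$ is the coefficient of $\hat x^kt^l$ in
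\[
(D\Omega/\kappa)\,\kappa^{1-k}\,(1+\hat x\,\pd_{\hat x}\log\kappa).
\]
Since $d$ is even, $k$ is odd. By Proposition~\ref{prop:hat}, we have $\kappa^2\in1+2\cB(\hat x,t)$, and all three factors lie in $\cB(\hat x,t)$. Thus,
\[
v(dW_{d,l})\ge v(k!)-\tfrac{k-1}2+v(l!)=v\big(\tfrac{k-1}2!\big)+v(l!).
\]
The second inequality follows from $\frac{k-1}2+l=\frac{3d}2-1$ and $s(n)\le\log_2(n+1)$.
\end{proof}

\subsection{Non-vanishing}
Now let $d=2\varepsilon+1\ge3$ and $m\ge0$.

\begin{lm}\label{lm:G}
We have $d\,W_{d,l}=\dfrac{k!}{2^mm!}\,G(m)$ for a rational function
\[
G(m)=h(m)+\sum_{n=1}^{\varepsilon}\frac{R_n}{m+n},\qquad v(R_n)\ge2+\cl{n/2}.
\]
Here, $h$ is a polynomial such that $h(m_0+2\nu)\in1+2\Z_2[\nu]$ for $m_0=0,1$.
\end{lm}
\begin{proof}
By~\eqref{eq:sum}, we can take
\[
G(m)=\sum_{j\ge0}C_j\,m(m-1)\cdots(m-j+1)+\sum_{i=1}^\varepsilon\frac{C_{-i}}{(m+1)\cdots(m+i)}.
\]
Let $h$ be the first sum. By Lemma~\ref{lm:C}, the number $C_0$ is odd, and $v(C_j)\ge1-\fl{j/2}$ for $j\ge1$. When $m=m_0+2\nu$, the product multiplying $C_j$ lies in $2^{\fl{j/2}}\Z[\nu]$. This proves the claim about $h$.

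Put $i'=\cl{i/2}$. Since $v((d+i)!)=\varepsilon+i'+v((\varepsilon+i')!)$, Lemma~\ref{lm:C} gives
\[
v(C_{-i})\ge1+i'+v\Big(\frac{(\varepsilon+i')!}{(\varepsilon-i)!}\Big)\ge1+i'+v((i+i')!)\ge2+i'+v((i-1)!).
\]
The residue of $1/((m+1)\cdots(m+i))$ at $m=-n$ is $\pm1/((n-1)!\,(i-n)!)$ for $1\le n\le i$. Its denominator divides $(i-1)!$. The bound on $R_n$ follows.
\end{proof}

We extend $G$ to $\Z_2$, which we equip with the Haar probability measure. For a real number $r$, write $r^+=\max(r,0)$.

\begin{lm}\label{lm:jensen}
We have $\int_{\Z_2}v(G(m))^+\,dm\le\frac12$.
\end{lm}
\begin{proof}
Fix $m_0\in\{0,1\}$ and put $m=m_0+2\nu$. Let $Q(\nu)$ be the product over $1\le n\le\varepsilon$ of the factors $m+n$, each divided by $2$ when $m_0+n$ is even. Let $e$ be the number of factors so divided. Since $\int_{\Z_2}v(\nu)\,d\nu=1$, we have $\int v(Q)\,d\nu=e$.

By Lemma~\ref{lm:G}, the product $GQ$ lies in $\Z_2[\nu]$ and is congruent to $Q$ modulo $2$. Its reduction has degree $e$. So, $GQ$ has exactly $e$ roots $\nu_a\in\overline\Q_2$ with $v(\nu_a)\ge0$, and $v(GQ)=\sum_av(\nu-\nu_a)$ on $\Z_2$. If $\nu_a^*$ is a point of $\Z_2$ nearest to $\nu_a$, then $v(\nu-\nu_a)\le v(\nu-\nu_a^*)$ on $\Z_2$. Hence $\int v(GQ)\,d\nu\le e$. Combining the two values of $m_0$, we obtain $\int v(G)\,dm\le0$.

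On the other hand, $(-v(G))^+\le\sum_n(v(m+n)-v(R_n))^+$. The integral of the right-hand side is at most $\sum_{n\ge1}2^{-2-\cl{n/2}}=\frac12$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvan}]
Under the hypothesis of part~\ref{it:exact}, we have $v(m+n)<v(R_n)$ for all $n$. So, $G(m)$ is a unit by Lemma~\ref{lm:G}. Since $k!/(2^mm!)$ is an odd multiple of $k!/(k-d+1)!$, part~\ref{it:exact} follows.

For part~\ref{it:almost}, choose $r$ with $2d<2^r\le4d$, and put $L=\fl{r/3}\ge1$. Call an integer $m\in[0,d]$ exceptional if $v(m+n)\ge L+n/4$ for some $1\le n\le\varepsilon$. Since $0<m+n\le2d$, the number of exceptional $m$ is at most
\[
\sum_{n\ge1}2d\cdot2^{-L-n/4}\le11\,d\,2^{-L}.
\]

Suppose $m$ is not exceptional and $G(m)=0$. Let $m'\in m+2^r\Z_2$. Then $v(m'+n)=v(m+n)$, so
\[
v\Big(\frac{R_n}{m'+n}-\frac{R_n}{m+n}\Big)\ge\frac n2+r-2\Big(L+\frac n4\Big)\ge L.
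\]
Lemma~\ref{lm:G} also gives $v(h(m')-h(m))\ge r$. Thus, $v(G)\ge L$ on the ball $m+2^r\Z_2$, which has measure $2^{-r}$. The balls belonging to distinct $m\in[0,d]$ are disjoint. By Lemma~\ref{lm:jensen}, there are at most $2^r/(2L)\le2d/L$ of them.

Altogether, $W_{d,l}$ vanishes for at most $2d/L+11\,d\,2^{-L}=O(d/\log d)$ values of $l\le d$.
\end{proof}

\end{document}
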